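\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\depth}{\operatorname{depth}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\flatdim}{\operatorname{flat\,dim}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}[1]{{}^{f^{e}}\!#1}

\begin{document}

\title[The Frobenius test for finite flat dimension]{An elementary proof of the Frobenius test \\ for finite flat dimension}
\author{Claude}
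\date{Autonomous unpublished manuscript}


\begin{abstract}
An elementary proof is given of a theorem of Dailey, Iyengar, and Marley. Over a Noetherian local ring $R$ of prime characteristic, it characterizes finite flat dimension by the vanishing of Tor against high Frobenius twists of $R$ in $\dim R+1$ consecutive degrees, one explicit twist being enough when $R$ is Cohen-Macaulay. Both directions are deduced from a single lemma on complexes of flat modules, proved with long exact sequences.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian local ring of prime characteristic $p$, and write $\fr R$ for $R$ regarded as a module through the $e$th power of the Frobenius map $f$. By a theorem of Kunz \cite{Ku}, the flatness of these modules characterizes regularity. They also recognize finite flat dimension of a finitely generated module $M$. Peskine and Szpiro \cite{PS} showed that this property forces $\Tor^R_i(M,\fr R)=0$ for $i>0$, and Herzog \cite{He} established the converse. Koh and Lee \cite{KL} found that one large $e$ and $\depth R+1$ consecutive values of $i$ are enough. Marley and Webb \cite{MW} removed finite generation from the first two results. This note concerns the following theorem of Dailey, Iyengar, and Marley \cite[Theorem 1.1]{DIM}.

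\begin{theorem}
\label{th:main}
Suppose that $R$ is a Noetherian local ring of prime characteristic $p$ and dimension $d$. For an $R$-complex $M$ such that $s:=\sup\hh_*(M)$ is finite, these statements are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $\flatdim_RM<\infty$.
\item $\Tor_i^R(M,\fr R)=0$ whenever $i>s$ and $e>0$.
\item For some $t\ge s$, infinitely many $e$ satisfy $\Tor_i^R(M,\fr R)=0$ for $t\le i\le t+d$.
\end{enumerate}
If $R$ is Cohen-Macaulay, then in \emph{(3)} a single $e$ with $p^e\ge e(R)$ is enough, where $e(R)$ is the multiplicity of $R$.
\end{theorem}

The proof in \cite{DIM} has four main inputs: homotopical Loewy lengths of Koszul complexes, the rigidity theorem of Christensen, Iyengar, and Marley \cite[Theorem 4.1]{CIM}, the depth formula for complexes of Foxby and Iyengar \cite{FI}, and Lech's inequality $e(R_\fp)\le e(R)$ from \cite{L}. Funk and Marley \cite{FM} showed, by a longer argument, that $d$ degrees suffice when $d>0$ and $t>s$; that refinement is not treated here. The shortest earlier proof of (3)$\Rightarrow$(1) that we know is due to Celikbas, Sadeghi, and Yao \cite[3.8--3.10]{CSY}, and is written for modules. In place of Loewy lengths, they split the residue field off a Frobenius twist of a module of depth zero. They pass to an $F$-finite ring, take Matlis duals, and induct on $d$, using the structure of minimal injective resolutions and the fact that a finite injective dimension is at most $d$.

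The proof given in Section~\ref{sec:proof} keeps the splitting argument and needs none of the other tools just listed. The point is that (3) makes $\Tor^R_{t+j}(M,k(\fp))$ vanish on the whole range $\depth R_\fp\le j\le\dim R_\fp$. By Lemma~\ref{le:key}, this range controls $\Tor_t^R(M,X)$ when $X$ is a high syzygy, and dimension shifting then gives (1). The same lemma yields (1)$\Rightarrow$(2).

\section{Homology of the fibers}
\label{sec:fibers}

In this section $(R,\fm,k)$ is a commutative Noetherian local ring of any characteristic, $k(\fp)$ is its residue field at a prime $\fp$, and $F$ is a complex of flat $R$-modules, possibly unbounded. For an $R$-module $X$ set
\[
\hh_i(F;X):=\hh_i(F\otimes_RX)\,.
\]
These functors commute with localization and direct limits, and they take short exact sequences of modules to long exact sequences. The zero module has depth $\infty$.

The proof of the first lemma is a d\'evissage in the tradition of the acyclicity lemma of \cite{PS}. See Hashimoto \cite{Ha} for related criteria in terms of the fibers $F\otimes_Rk(\fp)$.

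\begin{lemma}
\label{le:key}
Let $X$ be a finitely generated $R$-module. If $\hh_t(F;X)\ne0$, then there are a prime $\fp$ and an integer $j$ such that
\[
\depth X_\fp\le j\le\dim X_\fp\quad\text{and}\quad \hh_{t+j}(F;k(\fp))\ne0\,.
\]
\end{lemma}

\begin{proof}
We induct on $\dim X$. After localizing at an associated prime of $\hh_t(F;X)$, we may assume that this module has a nonzero element killed by $\fm$. Let $L$ be the largest submodule of $X$ of finite length.

If $\hh_t(F;L)\ne0$, then $\depth X=0$, and a composition series of $L$ shows that $\hh_t(F;k)\neq0$. So $\fp=\fm$ and $j=0$ will do. This covers the case $\dim X=0$.

Otherwise $\hh_t(F;X)$ embeds in $\hh_t(F;Y)$, where $Y:=X/L$. Choose $x\in\fm$ regular on $Y$. As $x$ kills a nonzero element of $\hh_t(F;Y)$, the exact sequence
\[
\hh_{t+1}(F;Y/xY)\longrightarrow\hh_t(F;Y)\xrightarrow{\ x\ }\hh_t(F;Y)
\]
gives $\hh_{t+1}(F;Y/xY)\ne0$. The induction hypothesis, applied to $Y/xY$, provides a prime $\fp$ containing $x$ and an integer $j$ with
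\[
\depth Y_\fp-1\le j-1\le\dim Y_\fp-1\quad\text{and}\quad \hh_{(t+1)+(j-1)}(F;k(\fp))\ne0\,.
\]
Finally, $\dim Y_\fp\le\dim X_\fp$, and $\depth X_\fp\le\depth Y_\fp$ because either $X_\fp=Y_\fp$ or $\depth X_\fp=0$.
\end{proof}

The next result takes the place of the rigidity theorem.

\begin{proposition}
\label{pr:criterion}
Let $t\ge\sup\hh_*(F)$ be an integer such that
\begin{equation}
\label{eq:range}
\hh_{t+j}(F;k(\fp))=0\quad\text{for all $\fp\in\Spec R$ and $\depth R_\fp\le j\le\dim R_\fp$.}
\end{equation}
Then $\hh_{t+n}(F;Y)=0$ for every $n\ge\dim R$ and every $R$-module $Y$.
\end{proposition}

\begin{proof}
We may assume that $Y$ is finitely generated. Let $\Omega^iY$ be its syzygies in a resolution by finitely generated free modules. Since $\hh_i(F)=0$ for $i>t$, the connecting maps are injections
\[
\hh_{t+n}(F;Y)\hookrightarrow\hh_{t+n-1}(F;\Omega^1Y)\hookrightarrow\cdots\hookrightarrow\hh_t(F;\Omega^nY)\,.
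\]
The depth lemma \cite[1.2.9]{BH} gives $\depth(\Omega^nY)_\fp\ge\min\{n,\depth R_\fp\}=\depth R_\fp$ for each $\fp$. Hence $\hh_t(F;\Omega^nY)=0$, by Lemma~\ref{le:key} and \eqref{eq:range}.
\end{proof}

We shall use the following observation twice. If $\bsx=x_1,\dots,x_g$ is a regular sequence in $\fm$, then
\begin{equation}
\label{eq:regular}
\hh_i(F)=0\ \text{ for } n-g\le i\le n\quad\Longrightarrow\quad\hh_n(F;R/(\bsx))=0\,.
\end{equation}
This follows by induction on $g$ from the exact sequence
\[
\hh_n(F;Q)\longrightarrow\hh_n(F;Q/x_gQ)\longrightarrow\hh_{n-1}(F;Q)\,,\qquad Q:=R/(x_1,\dots,x_{g-1})\,.
\]

The formula below is a form of the Auslander--Buchsbaum equality for complexes; compare \cite[2.4, 2.7]{FI}. Here it is another consequence of Lemma~\ref{le:key}.

\begin{proposition}
\label{pr:sup}
Set $r(F):=\sup\{n-\depth R_\fp\mid \fp\in\Spec R,\ \hh_n(F;k(\fp))\ne0\}$. If $r(F)<\infty$, then $\sup\hh_*(F)=r(F)$.
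\end{proposition}

\begin{proof}
Lemma~\ref{le:key} with $X=R$ gives $\sup\hh_*(F)\le r(F)$. For the other inequality we may assume that $r(F)$ is an integer, attained at a pair $(n,\fp)$. Localizing at $\fp$ preserves $r(F)$ and does not increase $\sup\hh_*(F)$. So assume $\hh_n(F;k)\ne0$ and $r(F)=n-g$, where $g:=\depth R$.

A maximal regular sequence $\bsx$ yields an exact sequence
\[
0\longrightarrow k\longrightarrow R/(\bsx)\longrightarrow C\longrightarrow0\,.
\]
One has $\depth C_\fq\ge\depth R_\fq-g$ for each prime $\fq$: this is trivial for $\fq=\fm$, and otherwise $C_\fq\cong(R/(\bsx))_\fq$. If $\hh_{n+1}(F;C)$ were nonzero, Lemma~\ref{le:key} would therefore give $r(F)\ge n+1-g$, which is false. So $\hh_n(F;k)$ embeds in $\hh_n(F;R/(\bsx))$, and \eqref{eq:regular} shows that $\sup\hh_*(F)\ge n-g$.
\end{proof}

Next comes the splitting argument, taken from \cite[2.2 and 3.8]{CSY}; see also Takahashi and Yoshino \cite{TY}. The socle condition in it goes back to Koh and Lee \cite{KL}.

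\begin{lemma}
\label{le:split}
Let $R\to S$ be a local homomorphism of Noetherian local rings, and let $T$ be the quotient of $S$ by a regular sequence of length $g$. Assume that some $u\in T\setminus\fm T$ satisfies $\fm u=0$. If $\hh_i(F;S)=0$ for $n-g\le i\le n$, then $\hh_n(F;k)=0$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:regular} to the $S$-complex $F\otimes_RS$ gives $\hh_n(F;T)=0$. The composite $k\cong Ru\subseteq T\to T/\fm T$ is a nonzero map of $k$-vector spaces, so it has a left inverse. Thus $k$ is a direct summand of the $R$-module $T$.
\end{proof}

The last lemma is needed only for the assertion about Cohen-Macaulay rings. In \cite{DIM} such a bound is obtained from Lech's inequality. For complete rings it can be read off a Noether normalization.

\begin{lemma}
\label{le:CM}
Assume that $R$ is complete, Cohen-Macaulay, and contains a field, and that $k$ is infinite. For each prime $\fp$, the quotient of $R_\fp$ by some maximal regular sequence has length at most $e(R)$.
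\end{lemma}

\begin{proof}
As $k$ is infinite and $R$ is Cohen-Macaulay, there is a system of parameters $\bsy$ such that $R/(\bsy)$ has length $e(R)$; see \cite[8.3.7, 11.2.2]{SH}. By Cohen's theorem, $R$ is finite over a power series ring $A:=k[\![\bsy]\!]$. Since $\bsy$ is $R$-regular, $R$ is free over $A$, of rank $e(R)$; see \cite[A.22, 1.3.3]{BH}.

Set $\fq:=\fp\cap A$ and let $\bsx$ be a regular system of parameters of $A_\fq$. By flatness, $\bsx$ is a regular sequence in $R_\fp$. The ring $R_\fp/(\bsx)$ is a localization of $R\otimes_Ak(\fq)$, an algebra of rank $e(R)$ over the field $k(\fq)$. So its length is at most $e(R)$, and in particular $\bsx$ is maximal.
\end{proof}

\section{Finite flat dimension}
\label{sec:proof}

Flat dimension of complexes is understood in the sense of Avramov and Foxby. All we use is that $\flatdim_RM\le n$ if and only if $\Tor_i^R(M,Y)=0$ for all $i>n$ and all $R$-modules $Y$; see \cite[2.4.F]{AF}. When $\hh_*(M)$ is bounded, the flat dimension is finite exactly when $M$ is quasi-isomorphic to a bounded complex of flat modules.

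\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $F$ be a semi-free resolution of $M$, so that $\Tor_i^R(M,-)=\hh_i(F;-)$. Given $e$, let $G$ be the base change of $F$ along $f^e\colon R\to R$. It is a complex of flat $R$-modules with $\hh_i(G)=\Tor^R_i(M,\fr R)$.

\medskip

(1)$\Rightarrow$(2): For each prime $\fp$ one has $\hh_n(G;k(\fp))\cong\hh_n(F;\fr{k(\fp)})$, and the $R$-module $\fr{k(\fp)}$ is a nonzero direct sum of copies of $k(\fp)$. Therefore
\[
r(G)=r(F)\le\flatdim_RM<\infty\,.
\]
Proposition~\ref{pr:sup}, applied to $G$ and to $F$, gives $\sup\hh_*(G)=\sup\hh_*(F)=s$.

\medskip

(2)$\Rightarrow$(3): Take $t=s+1$.

\medskip

(3)$\Rightarrow$(1): By Proposition~\ref{pr:criterion} it is enough to check \eqref{eq:range}. Fix a prime $\fp$ and set $g:=\depth R_\fp$. Let $T$ be the quotient of $R_\fp$ by a maximal regular sequence, and let $u$ be a nonzero element of its socle. By Krull's intersection theorem, among the integers $e$ provided by (3) there is one with
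\begin{equation}
\label{eq:socle}
u\notin\fp^{p^e}T\,.
\end{equation}
Thus $u$ is killed by $f^e(\fp)$ and lies outside $f^e(\fp)T$. Since $(\fr R)_\fp\cong\fr{(R_\fp)}$, one has $\hh_i(F_\fp;\fr{(R_\fp)})=0$ for $t\le i\le t+d$. Lemma~\ref{le:split}, applied to $f^e\colon R_\fp\to R_\fp$, now gives $\hh_{t+j}(F;k(\fp))=0$ for $g\le j\le d$. This proves \eqref{eq:range}.

\medskip

Finally, suppose that $R$ is Cohen-Macaulay and that the vanishing in (3) holds for one $e$ with $p^e\ge e(R)$. Let $R'$ be the completion of $R[z]_{\fm R[z]}$, where $z$ is an indeterminate. It is faithfully flat over $R$ and Cohen-Macaulay, it has the same dimension and multiplicity as $R$, and its residue field is infinite. The base change of $F':=F\otimes_RR'$ along the $e$th Frobenius power of $R'$ is $G\otimes_RR'$, so the hypothesis passes to $F'$. The conclusion descends, because $\hh_i(F;Y)\otimes_RR'\cong\hh_i(F';Y\otimes_RR')$ for every $R$-module $Y$. Hence we may replace $R$ by $R'$.

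For each $\fp$, Lemma~\ref{le:CM} now lets us choose $T$ of length at most $e(R)\le p^e$. Then $\fp^{p^e}T=0$, so \eqref{eq:socle} holds for the given $e$, and the proof of (3)$\Rightarrow$(1) applies unchanged.
\end{proof}

\end{document}
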